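\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,bm,a4wide,indentfirst,cite}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Spin light of neutrino in nonuniform absorbing matter
and a sharp limit on its circular polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum theory of the spin light of neutrino ($SL\nu$) is extended
to stratified matter with an arbitrary density profile that both
refracts and absorbs photons. For a relativistic neutrino, with recoil
included: i) the helicity amplitudes are reduced to one-dimensional
integrals that describe the $SL\nu$ and the transition radiation
together, ii) for negligible neutrino mass the photon yield is found in
closed form for an absorbing half-space and for an exponential
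atmosphere. When the weak potential $W$ and the photon refraction follow
a common profile, we show that the degree of circular polarization of
the $SL\nu$ sign cannot exceed $|W|/\sqrt{W^2+\kappa^2}$, where $\kappa$
is the photon absorption coefficient. The limit is sharp and holds for
every profile, even an optically thin one. A second inequality covers
unrelated profiles. For ordinary matter with a photon cross section of
at least $50~\mu$b per baryon the limit is $1.3\times10^{-4}$, in place
of the complete circular polarization predicted for transparent matter.
\end{abstract}

The spin light of neutrino ($SL\nu$) is the radiation of a neutrino
magnetic moment in a transition between two helicity states split by the
weak interaction with matter. It was predicted quasi-classically in
\cite{LS}, where a density gradient was also considered. Studenikin and
Ternov \cite{ST1} gave a quantum treatment, based on a generalized
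Dirac-Pauli equation, and found the rate, power and polarization to
lowest order in a constant density. The modified Dirac equation
\cite{ST2} later gave these quantities at any constant density
\cite{GST,Lob}, and the radiation in dense matter was found to be
completely circularly polarized. The plasmon mass and the threshold it
produces were included in \cite{KM,GLST12}. On this basis the circular
polarization has been put forward as the signature of the $SL\nu$ from
astrophysical objects \cite{GLST17}.

These quantum calculations all assume uniform and transparent matter.
Photon damping is contained in the spectral-function formulas for the
total helicity-flip rate \cite{EERS,KM07,FLTV}, which in \cite{KM07}
include the weak potential $W$. Those formulas refer to an infinite
medium and do not describe the photons that leave it. Boundaries appear
in the quantum theory of the transition radiation of a magnetic moment
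\cite{SK,GN}, which does not include $W$. On the other hand, it is known
from bremsstrahlung that absorption changes the emission itself when the
absorption length is shorter than the formation length \cite{GG}. The
formation length of the $SL\nu$ is of order $1/W$ and is set by the weak
interaction, so one should expect this effect to be large.

In this paper we construct the quantum theory of the $SL\nu$ for an
arbitrary profile of the potential and of the complex refractive index.
The relativistic results of \cite{ST1,GST,Lob,KM,GLST12} are recovered
as special cases. The main new results are the amplitudes (\ref{A}), the
yields (\ref{half}) and (\ref{expo}), and the limits (\ref{limit}) and
(\ref{general}) on the circular polarization. The small-angle expansion
that we use is the usual one of high-energy radiation theory \cite{LB}.

We begin with the modified Dirac equation \cite{ST2} for a neutrino of
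mass $m$ in unpolarized matter at rest, stratified along the $z$ axis,
\begin{equation}\label{Dirac}
\big\{i\gamma^\mu\partial_\mu-W(z)\gamma^0P_L-m\big\}\Psi=0 ,
\end{equation}
where $P_L$ is the left chiral projector and $W$ is real. In the
notation of \cite{ST1} $W=\tilde G_Fn/\sqrt2$, and in that of
\cite{GLST17} $W=2\tilde n$. To first order in a constant $W$,
Eq.~(\ref{Dirac}) gives the same helicity splitting as the equation of
\cite{ST1}. For photons of energy $\omega$, much larger than the
temperature, the matter is described by a local scalar permittivity
$\varepsilon$ and permeability $\zeta$. We write
\begin{equation}\label{index}
\sqrt{\varepsilon\zeta}=1-\frac{h(\omega,z)}{\omega},\qquad
\mathrm{Im}\,h=-\frac{\kappa}{2}\le0,\qquad
\tau(z)=\int_z^\infty\kappa\,dz' .
\end{equation}
Thus $\kappa$ is the absorption coefficient and $\tau$ is the optical
depth. A transparent plasma has $h=m_\gamma^2/2\omega$. The functions
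$W$ and $h$ are piecewise smooth and vanish outside a finite interval.
Semi-infinite absorbers are understood as limits. We use Gaussian units
with $\hbar=c=1$.

The neutrino comes from $z=-\infty$ along the axis with energy $E$. It
emits a photon with energy $\omega=xE$ and transverse momentum
$(q,0)$, where $q=\omega\theta$, and is left with energy $E'=(1-x)E$ and
transverse momentum $(-q,0)$. We work to first order in the magnetic
moment $\mu$ and to leading order in a small parameter $\lambda$,
assuming
\begin{equation}\label{small}
\theta,\ \frac{q}{E'},\ \frac{m}{E'}\lesssim\lambda,\qquad
|\varepsilon-1|,\ |\zeta-1|,\ \frac{|W|+|h|}{\min(\omega,E')}
\lesssim\lambda^2 .
\end{equation}
Apart from isolated jumps, the profiles vary slowly on the scale of the
wavelengths. No expansion is made in the ratios of $W$, $h$ and
$m^2/E$, or in the phases accumulated in matter. Little is lost by
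taking the neutrino relativistic, since the plasma threshold of
\cite{GLST12} already requires $E/m>m_\gamma/W$, and $m_\gamma\gg W$ in
ordinary matter.

In terms of the chiral two-component spinors $L$ and $R$,
Eq.~(\ref{Dirac}) reads
\begin{equation}\label{LR}
(E-W+\bm\sigma\mathbf p)L=mR,\qquad (E-\bm\sigma\mathbf p)R=mL .
\end{equation}
For a wave moving forward, two of these four equations fix the small
components,
\[
L_\uparrow=\frac{mR_\uparrow-p_-L_\downarrow}{2E},\qquad
R_\downarrow=\frac{mL_\downarrow+p_+R_\uparrow}{2E}.
\]
Here and below $V_\pm=V_1\pm iV_2$ for any vector $\mathbf V$. When
these expressions are put into the other two equations, the terms that
mix $L_\downarrow$ and $R_\uparrow$ cancel. The solutions of helicity
$s=\mp1$ are therefore
\begin{equation}\label{spinors}
\begin{aligned}
s=-1:&\quad L=\begin{pmatrix}-p_-/2E\\1\end{pmatrix},&
R&=\begin{pmatrix}0\\m/2E\end{pmatrix},\\
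s=+1:&\quad L=\begin{pmatrix}m/2E\\0\end{pmatrix},&
R&=\begin{pmatrix}1\\p_+/2E\end{pmatrix},
\end{aligned}
\end{equation}
multiplied by $\exp(-iEt+i\mathbf p_\perp\mathbf r+i\int p_z\,dz)$, with
\begin{equation}\label{pz}
p_z=E-\frac{m^2+p_\perp^2}{2E}-\frac{1-s}{2}\,W(z).
\end{equation}
They are normalized to unit flux.

Next we need the photon wave function. We count the photons that leave
the body without exciting it. Secondary photons from showers and from
inelastic neutrino scattering belong to other processes. The required
amplitude is the far field of the neutrino transition current, and is
given by the retarded Green function of the Maxwell equations. By
reciprocity, it equals the overlap of the current with the field
produced by a plane wave $\mathbf e^*e^{-i\mathbf k\mathbf r}$ falling
on the body from $z=+\infty$. The electric and magnetic fields in the
emission vertex are thus
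$-i\sqrt{2\pi\omega}\,e^{i\omega t-iqr_1}$ times the solutions
$\bm\cE(z)$ and $\bm\cB(z)$ of
\begin{equation}\label{Maxwell}
\hat{\mathbf k}\times\bm\cE=\omega\bm\cB,\qquad
\hat{\mathbf k}\times(\bm\cB/\zeta)=-\omega\varepsilon\bm\cE,\qquad
\hat{\mathbf k}=(q,0,i\partial_z).
\end{equation}
This system splits into two pairs of the form
$i\partial_zX=\omega c_1Y$, $i\partial_zY=\omega c_2X$, with
\[
(X,Y,c_1,c_2)=\Big(\cE_1,\frac{\cB_2}{\zeta},
\zeta-\frac{\theta^2}{\varepsilon},\varepsilon\Big)
\quad\text{and}\quad
\Big(\cE_2,-\frac{\cB_1}{\zeta},\zeta,
\varepsilon-\frac{\theta^2}{\zeta}\Big).
\]
The difference $Y-X$ is of order $\lambda^2$, so in its equation
$i\partial_z$ may be replaced by $\omega$. This gives
$Y-X=(c_2-c_1)X/2$ and then $i\partial_zX=\omega(c_1+c_2)X/2$. Hence
both $\cE_1$ and $\cE_2$ vary as $\exp(-i\int k_z\,dz)$, where
\begin{equation}\label{kz}
k_z=\omega-\frac{q^2}{2\omega}-h(z).
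\end{equation}
The other components follow from (\ref{Maxwell}):
\begin{equation}\label{fields}
\begin{aligned}
\cE_3&=-\theta\cE_1,&
\cB_1&=-\Big(1-\frac{\theta^2}{2}-\frac h\omega\Big)\cE_2,\\
\cB_3&=\theta\cE_2,&
\cB_2&=\Big(1+\frac{\theta^2}{2}-\frac h\omega\Big)\cE_1 .
\end{aligned}
\end{equation}
A jump of the profile also produces reflected photon and neutrino waves.
They enter the vertex at order $\lambda^2$ or higher and oscillate with
wave number $2\omega$, $2E'$ or $2E$. The forward waves enter at order
$\lambda^2$ with a slowly varying phase. After the integration over $z$
the reflected waves are therefore of higher order.

We now turn to the emission amplitude. The Dirac-Pauli interaction
$\frac\mu2\bar\Psi'\sigma^{\alpha\beta}F_{\alpha\beta}\Psi$, where the
prime marks the final neutrino, has the spin structure $-\mu M$ with
\begin{equation}\label{vertex}
M=R'^\dagger(\bm\sigma\mathbf G)L+L'^\dagger(\bm\sigma\mathbf K)R,\qquad
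\mathbf G=\bm\cB+i\bm\cE,\quad \mathbf K=\bm\cB-i\bm\cE .
\end{equation}
From (\ref{fields}) we have
\begin{equation}\label{GK}
\begin{aligned}
G_+&=2i\cE_+,& G_3&=-i\theta\cE_+,&
G_-&=i\Big(\frac h\omega\cE_--\frac{\theta^2}{2}\cE_+\Big),\\
K_-&=-2i\cE_-,& K_3&=i\theta\cE_-,&
K_+&=-i\Big(\frac h\omega\cE_+-\frac{\theta^2}{2}\cE_-\Big).
\end{aligned}
\end{equation}
It is convenient to introduce
\begin{equation}\label{uv}
u=\frac{q^2}{2\omega(1-x)},\qquad
\delta=\frac{m^2\omega}{2EE'},\qquad
v=u+\delta,\qquad y=\frac\delta v\in[0,1].
\end{equation}
Substitution of (\ref{spinors}) and (\ref{GK}) into (\ref{vertex}) gives
for the transitions $s\to s'$
\begin{align}
M_{-\to+}&=G_-+\frac{q}{2E'}G_3+\frac{m^2}{4EE'}K_-
=\frac i\omega\big[(h-\delta)\cE_--u\,\cE_+\big],\label{Mflip}\\
M_{-\to-}&=-\frac{m}{2E'}G_3+\frac{m}{2E}\Big(\frac{q}{2E'}K_--K_3\Big)
=\frac i\omega\sqrt{u\delta}\,(\cE_+-\cE_-),\label{Mnon}\\
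M_{+\to-}&=K_++\frac{q}{2E'}K_3+\frac{m^2}{4EE'}G_+
=-\frac i\omega\big[(h-\delta)\cE_+-u\,\cE_-\big].\label{Mback}
\end{align}
Each term here is separately of order $\lambda^2$, so corrections to
(\ref{spinors}) and (\ref{GK}) do not contribute at this order. A photon
of helicity $l=\pm1$ has $\mathbf e_\perp=(1,il)/\sqrt2$. With the
exponential factor removed, this means $\cE_l=\sqrt2$ and $\cE_{-l}=0$.

Consider an initial neutrino with $s=-1$. For the helicity flip,
Eqs.~(\ref{pz}) and (\ref{kz}) give $p_z-p'_z-k_z=v+D$, where $D=h-W$.
Up to a constant phase, the three exponentials combine into
$e^{ivz}f(z)$ with
\begin{equation}\label{f}
f(z)=\exp\Big(-i\int_z^\infty D\,dz'\Big),\qquad
\frac{df}{dz}=iDf,\qquad |f|^2=e^{-\tau}.
\end{equation}
For any profile $Q(z)$ we define
\begin{equation}\label{J}
J[Q]=\int_{-\infty}^{\infty}Q(z)f(z)e^{ivz}dz .
\end{equation}
With the interaction switched off adiabatically at infinity, integration
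by parts gives $\int fe^{ivz}dz=-J[D]/v$. We denote the integral of the
vertex over $z$ by $i\sqrt2A/\omega$. The helicity-flip amplitudes for
$l=\pm1$ are then
\begin{equation}\label{A}
A_+=(1-y)J[D],\qquad A_-=J[h]+yJ[D]=(1+y)J[D]+J[W].
\end{equation}
Without the helicity flip $W$ drops out of the phase. The amplitudes are
then $lA_0$, where $A_0=-\sqrt{y(1-y)}\,J[h]\big|_{W=0}$, so these
photons are linearly polarized.

Conservation of energy and transverse momentum removes the integration
over the final neutrino momentum. The probability per incident neutrino
in each channel is $(4\pi\mu^2/\omega)|A|^2d^3k/(2\pi)^3$, with
$d^3k=2\pi\omega(1-x)\,d\omega\,du$. The number of escaping photons of
helicity $l$ is therefore
\begin{equation}\label{N}
dN_l=\frac{\mu^2}{\pi}(1-x)\,\cA_l^2\,d\omega\,du,\qquad
\cA_l=\sqrt{|A_l|^2+|A_0|^2}.
\end{equation}
Since $J=O(1/v)$ at large $v$, the integration over $u$ can be extended
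to infinity. By (\ref{Mback}), the transition $+\to-$ follows from the
transition $-\to+$ by the replacements $W\to-W$ and $l\to-l$. The same
replacements give the radiation of an active antineutrino.

Let us first check (\ref{N}) on a uniform transparent plasma with $W>0$
and large thickness $d$. The squared integral of $fe^{ivz}$ over the
layer tends to $2\pi d$ times a delta function at $v=W-h$, while the
contribution of $A_0$ does not grow with $d$. The rates $\Gamma_l=N_l/d$
are
\begin{equation}\label{rates}
\frac{d\Gamma_+}{d\omega}=2\mu^2(1-x)(W-h-\delta)^2,\qquad
\frac{d\Gamma_-}{d\omega}=2\mu^2(1-x)(h-\delta)^2
\end{equation}
for $h+\delta<W$, and zero otherwise. Put $a=m_\gamma^2/2EW$ and
$b=m^2/2EW$, so that $h=Wa/x$ and $\delta=Wbx/(1-x)$. The spectrum lies
between
\[
x_\pm=\frac{1+a\pm\sqrt{(1-a)^2-4ab}}{2(1+b)}
\]
and exists if $a+2\sqrt{ab}<1$, which is the threshold of \cite{GLST12}.
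For $b=0$ the integration of (\ref{rates}) gives the rate and power
\begin{equation}\label{known}
\begin{aligned}
\Gamma&=\mu^2W^2E\,\big[(1-a)(1+7a)+4a(1+a)\ln a\big],\\
I&=\tfrac13\mu^2W^2E^2\big[(1-a)(1-5a-8a^2)-12a^2\ln a\big],
\end{aligned}
\end{equation}
in agreement with \cite{KM,GLST12}. At $a=b=0$ only photons with $l=+1$
are emitted, which is the complete circular polarization of \cite{GST}.
For $a=0$ and $b\gg1$ we have $x\ll1$ and obtain
\begin{equation}\label{source}
\Gamma=\frac83\mu^2W^3\frac{E^2}{m^2},\qquad
I=\frac83\mu^2W^4\frac{E^4}{m^4},\qquad I_+=\frac I4 .
\end{equation}
These are the rate, power and circular polarization of \cite{ST1} for a
relativistic neutrino.

The yield from absorbing matter can also be found in closed form. In the
next two examples we neglect the neutrino mass, so that $A_+=J[D]$,
$A_-=J[h]$ and $A_0=0$, and we write $D=|D|e^{-i\varphi}$ with
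$0<\varphi<\pi$. For uniform matter filling $z<0$ we have $f=e^{iDz}$
inside and $J[D]=-iD/(v+D)$. Using
$\int_0^\infty|v+D|^{-2}dv=2\varphi/\kappa$, we get
\begin{equation}\label{half}
\frac{d}{d\omega}\begin{pmatrix}N_+\\N_-\end{pmatrix}
=\frac{2\mu^2}{\pi}(1-x)\,\frac{\varphi}{\kappa}
\begin{pmatrix}|h-W|^2\\|h|^2\end{pmatrix}.
\end{equation}
Above the threshold and for $\kappa\to0$ the angle $\varphi$ tends to
$\pi$, and (\ref{half}) becomes the rate (\ref{rates}) times the
absorption length. For $W=0$ and $\kappa\to0$ in a plasma it gives
$\omega\,dN/d\omega=\mu^2m_\gamma^2(1-x)/\pi$. This is the transition
radiation, with the flat spectrum at small $x$ noted in \cite{SK}. In
general the two kinds of radiation come from one amplitude and cannot be
separated.

For an exponential atmosphere, $W,h\propto e^{-z/H}$, the substitution
$w=e^{-z/H}$ turns (\ref{J}) into Euler's integral. With $D_0=D(0)$,
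\[
J[D]=D_0H\int_0^\infty w^{-ivH}e^{-iD_0Hw}dw,\qquad
|J[D]|^2=\frac{\pi vH}{\sinh\pi vH}\,e^{(2\varphi-\pi)vH}.
\]
Expanding in powers of $e^{-2\pi vH}$ and integrating over $v$, we find
\begin{equation}\label{expo}
\frac{d}{d\omega}\begin{pmatrix}N_+\\N_-\end{pmatrix}
=\frac{\mu^2(1-x)}{2\pi^2H\,|h-W|^2}
\sum_{j=1}^\infty\frac{1}{(j-\varphi/\pi)^2}
\begin{pmatrix}|h-W|^2\\|h|^2\end{pmatrix}.
\end{equation}
This yield depends on the scale height and on the ratio $h/W$, but not
on the overall density.

We now come to the polarization in the general case. The ratio $N_+/N_-$
is the same in (\ref{half}) and (\ref{expo}), and the reason is that in
both examples
\begin{equation}\label{common}
W(z)=W_0\,g(z),\qquad h(\omega,z)=h_0(\omega)\,g(z).
\end{equation}
Let us assume (\ref{common}) with an arbitrary $g\ge0$ and
$\mathrm{Im}\,h_0<0$. This covers matter of fixed composition in which
the forward scattering amplitudes add, as well as any arrangement of
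layers of one material and vacuum. The ratios $W/D$ and
\begin{equation}\label{eta}
\eta=|W|/\kappa
\end{equation}
are then independent of $z$. Hence $J[W]=(W/D)J[D]$, and wherever
$A_+\ne0$ the profile cancels from the ratio of the amplitudes:
\begin{equation}\label{ratio}
\frac{A_-}{A_+}=\frac{1+y}{1-y}\,Z,\qquad Z=1+\frac{W}{(1+y)D}.
\end{equation}
Since $\mathrm{Im}\,D=-\kappa/2$, we have $|\kappa-iD|=|D|$, that is,
$|1/D-i/\kappa|=1/\kappa$. Whatever the value of $\mathrm{Re}\,h$, the
number $Z$ therefore lies on a circle of radius $\eta'=\eta/(1+y)$ with
centre $1\pm i\eta'$, the sign being that of $W$. It follows that
\[
\sqrt{1+\eta'^2}-\eta'\le|Z|\le\sqrt{1+\eta'^2}+\eta',
\qquad\text{or}\qquad \big|\ln|Z|\big|\le\arsinh\eta' .
\]
The degree of circular polarization in the helicity-flip channel is
\[
\xi=\frac{|A_+|^2-|A_-|^2}{|A_+|^2+|A_-|^2}
=-\tanh\ln\Big|\frac{A_-}{A_+}\Big| .
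\]
Thus we obtain
\begin{equation}\label{twosided}
|\artanh\xi-\artanh\xi_0|\le\arsinh\frac{\eta}{1+y},\qquad
\xi_0=-\frac{2y}{1+y^2},
\end{equation}
where $\xi_0$ is the polarization of the transition radiation at $W=0$.
In particular, the weak potential changes $\xi$ by at most $\eta$.
Because $\xi_0\le0$, we conclude that \emph{for every profile
(\ref{common}), every emission angle and every neutrino mass allowed by
(\ref{small}),}
\begin{equation}\label{limit}
\xi\le\frac{\eta}{\sqrt{1+\eta^2}}=\frac{|W|}{\sqrt{W^2+\kappa^2}} .
\end{equation}
The channel without helicity flip adds equal numbers of photons with
$l=\pm1$. The limit (\ref{limit}) therefore also holds for
$(N_+-N_-)/(N_++N_-)$ in any range of angles and energies, with the
largest $\eta$ in that range.

For $m=0$ the limit applies to $|\xi|$, and (\ref{ratio}) gives
\begin{equation}\label{xi}
\xi=\frac{W(W-2\,\mathrm{Re}\,h)}{|h-W|^2+|h|^2}
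\end{equation}
at all angles. The extreme values $\pm\eta/\sqrt{1+\eta^2}$ are reached
at the two points $2\,\mathrm{Re}\,h=W\pm\sqrt{W^2+\kappa^2}$, so
(\ref{limit}) cannot be improved. Note that the thickness of the body
does not enter. For $\eta\ll1$, a body thin enough to be transparent is
much thinner than the $SL\nu$ formation length, and what it emits is
essentially transition radiation.

Suppose now that $W(z)$ and $h(\omega,z)$ are unrelated, as in a body of
varying composition. Eliminating $J[D]$ from (\ref{A}), we get the
identity
\begin{equation}\label{identity}
(1+y)A_+=(1-y)\big(A_--J[W]\big).
\end{equation}
It implies $|A_+|\le|A_-|+|J[W]|$ and, by the triangle inequality,
\begin{equation}\label{point}
\cA_+\le\cA_-+|J[W]| .
\end{equation}
If $|W|\le\eta\kappa$ everywhere, then
$|J[W]|\le\eta\int\kappa e^{-\tau/2}dz\le2\eta$. The degree of circular
polarization at a given energy and angle is then at most
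$2\sqrt2\,\eta/(\cA_+^2+\cA_-^2)^{1/2}$. For an opaque body and $m=0$
the forward amplitude is $|A_+|=|f(\infty)-f(-\infty)|\simeq1$. A
polarization close to $+1$ is thus possible only in directions where the
intensity is at most of order $\eta^2$ relative to the forward one.

To obtain an integrated limit we use the Plancherel theorem, which gives
\[
\int_0^\infty|J[W]|^2du\le\int_{-\infty}^\infty|J[W]|^2dv
=2\pi\int W^2e^{-\tau}dz .
\]
Applying the Minkowski inequality to (\ref{point}) with the measure of
(\ref{N}), we find that \emph{for arbitrary profiles $W$ and $h$, and in
any range of photon energies and angles,}
\begin{equation}\label{general}
\sqrt{N_+}-\sqrt{N_-}\le\sqrt{N_W},\qquad
N_W=2\mu^2\int d\omega\,(1-x)\int W^2e^{-\tau}dz ,
\end{equation}
where $\omega$ runs over the chosen range. The coefficient in $N_W$ is
the best possible. Indeed, for $m=h=0$ and a thick uniform layer,
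Eq.~(\ref{rates}) gives $N_-=0$ and $N_+/N_W\to1$. Using
$(\sqrt{N_+}+\sqrt{N_-})^2\le2(N_++N_-)$ and
$\int\kappa e^{-\tau}dz\le1$, we also get, whenever $N_+>N_-$,
\begin{equation}\label{signif}
\frac{(N_+-N_-)^2}{N_++N_-}\le2N_W
\le2\mu^2E\,\sup_{\omega,z}\frac{W^2}{\kappa}.
\end{equation}
The left-hand side is the squared statistical significance of the
helicity excess per incident neutrino. Neither a larger body nor a
periodic or otherwise resonant profile can raise it above this value.

Absorption also limits the neutrino self-polarization that accompanies
the escaping radiation. In uniform transparent matter only one direction
of the helicity flip is open \cite{ST1}. For the half-space, the two
directions are described by (\ref{half}) with $D=h\mp W$, and their
probabilities are proportional to $\varphi\,(|D|^2+|h|^2)$. At fixed
$h$, and with $D_r=\mathrm{Re}\,D$,
\[
\Big|\frac{\partial\ln\varphi}{\partial D_r}\Big|
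=\frac{2\sin^2\varphi}{\kappa\varphi}\le\frac2\kappa,\qquad
\Big|\frac{\partial\ln(|D|^2+|h|^2)}{\partial D_r}\Big|
\le\frac{2|D_r|}{D_r^2+\kappa^2/2}\le\frac{\sqrt2}{\kappa}.
\]
The two values of $D_r$ differ by $2|W|$. Hence the logarithms of the two
probabilities differ by at most $2(2+\sqrt2)\eta$, and at each photon
energy
\begin{equation}\label{self}
\frac{|dN_{-\to+}-dN_{+\to-}|}{dN_{-\to+}+dN_{+\to-}}
\le(2+\sqrt2)\,\eta .
\end{equation}

It remains to estimate $\eta$. In neutral matter with baryon density
$n_b$, electron fraction $Y_e$ and no trapped neutrinos, the potential
of the contact interaction is $G_Fn_b(3Y_e-1)/\sqrt2$ for $\nu_e$ and
$-G_Fn_b(1-Y_e)/\sqrt2$ for $\nu_{\mu,\tau}$ \cite{KM}. In both cases
$|W|\le\sqrt2G_Fn_b$. If $\kappa\ge n_b\sigma$, the density cancels and
\begin{equation}\label{number}
\eta\le\frac{\sqrt2G_F}{\sigma}=\frac{6.4~\text{nb}}{\sigma}.
\end{equation}
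The hadronic photon-proton cross section alone exceeds $100~\mu$b over
the measured range above 1~GeV \cite{PDG}. It equals $174\pm13~\mu$b at
$\omega\simeq23$~TeV \cite{ZEUS}, which is the scale of the $SL\nu$
threshold in a neutron star. We take $\sigma=50~\mu$b per baryon as a
physical input. This value allows for shadowing in nuclei, omits pair
production, and is an extrapolation at higher energies. It gives
$\eta\le1.3\times10^{-4}$, and therefore $\xi\le1.3\times10^{-4}$ under
the condition (\ref{common}).

For a real star, where (\ref{common}) need not hold, we use
(\ref{general}). Suppose that the star is covered by an envelope with
$n_b\le10^{30}$~cm$^{-3}$ and a column density of at least
$10^{31}$~cm$^{-2}$. The interior then enters $N_W$ with a factor below
$e^{-500}$, and in the envelope $W^2/\kappa\le1.7\times10^{-11}$~eV. For
$\mu=10^{-11}\mu_B$, $E=10$~PeV and photons above 1~GeV this gives
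$N_W\lesssim10^{-31}$. By comparison, the rate $\mu^2W^2E$ accumulated
over 10~km of neutron matter with $n_b=10^{38}$~cm$^{-3}$ gives a
probability of about $10^{-8}$.

These numbers do not apply to a bare surface of nuclear or quark matter,
where multiple scattering invalidates the additive estimate of $\kappa$.
The inequalities must there be used with the actual $\kappa$, which we
have not calculated. Magnetized and optically active media are outside
the assumption (\ref{index}). A neutrino background can contribute to
$W$ with little absorption, but by (\ref{number}) its net density must
exceed $n_b$ by a factor of at least several thousand to give
$\eta\sim1$.

In conclusion, we have obtained the $SL\nu$ helicity amplitudes for a
relativistic massive neutrino in stratified matter that refracts and
absorbs photons. They reproduce the known relativistic rates for uniform
transparent matter and give closed expressions for the yield from a
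half-space and from an exponential atmosphere. The circular polarization
of the escaping photons obeys the sharp limit (\ref{limit}) when the
potential and the refraction have a common profile, and the limit
(\ref{general}) in all cases. For a common profile, the complete
circular polarization regarded as the signature of the $SL\nu$ requires
$|W|\gg\kappa$. This condition is independent of the plasmon threshold,
and ordinary matter falls short of $|W|\sim\kappa$ by about four orders
of magnitude or more.

\end{document}
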